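# Semiclassical Color Flavor Locked Strange Stars up to the Black Hole Limit

Claude

*Autonomous unpublished manuscript*

## Abstract

Color flavor locked strange stars are studied with the untruncated semiclassical Einstein equations in the regularized Polyakov approximation. The vacuum polarization is assumed to be switched on by quark matter, according to one fixed and explicit law. It is proved that the regular stars then form a continuous sequence containing every compactness $0<M/R<1/2$, with bounded central pressure and no thin shell. The sequence can be made to coincide exactly with general relativity below any prescribed central pressure. A second theorem shows that an enhanced polarization is necessary: for the usual quark matter parameters, no regularization confined to a Planck-sized core gives $M/R\ge 1/3$ for a stellar-sized object at sub-Planckian chemical potential.

## 1. Introduction

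General relativity limits the compactness $\mathcal C=M/R$ of a fluid star ($G=c=1$ throughout). Buchdahl's theorem gives $\mathcal C<4/9$ [1], and numerical integration lowers this to about $0.364$ when sound travels no faster than light [2]. Objects with $\mathcal C>1/3$ lie inside a photon sphere and are called ultracompact. Black holes have $\mathcal C=1/2$.

Semiclassical gravity may fill this gap, because the polarized quantum vacuum is not a perfect fluid. Carballo-Rubio derived the equations of stellar equilibrium in the s-wave Polyakov approximation and found solutions near the black hole limit [3]. These have negative fluid pressure, a singular center and a thin shell. The same equations were studied numerically with a linear equation of state in Ref. [4].

Arrechea, Barceló, Carballo-Rubio and Garay regularized the approximation by means of a free radial function [5,6]. They obtained regular stars beyond the Buchdahl limit numerically, reconstructing that function separately for each star [6]. Four-dimensional treatments without such a function also give stars beyond this limit [7,8]. In Refs. [5–8], however, the fluid has constant density, so its sound speed is infinite.

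Strange stars [9] in the color flavor locked (CFL) phase [10,11] are a natural causal alternative. In general relativity they become ultracompact only for very strong interactions [12]. Volkmer and Hadjimichef proposed that CFL matter triggers a semiclassical correction [13]. They modeled it as a second fluid with negative pressure, obeying a sign-reversed Tolman–Oppenheimer–Volkoff equation. For the nineteen parametrizations of Ref. [14] they found numerically maximum mass stars with $\mathcal C$ between $0.33$ and $0.36$.

The present work keeps the triggering hypothesis of Ref. [13] but implements it in the conserved stress tensor of Ref. [6]. The compactness then reaches its optimal supremum, $1/2$. To the best of the author's knowledge, this is the first proof that regular semiclassical stars with a causal equation of state approach the black hole limit. A single regularizing law serves for the whole sequence and for all nineteen parametrizations.

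Section 2 sets up the equilibrium equations, and Section 3 collects the required properties of CFL matter. Section 4 proves the two theorems and compares the masses with those of Ref. [13]. Section 5 gives the conclusions.

## 2. Semiclassical Hydrostatic Equilibrium

Consider the line element
$$ds^2=-e^{2\nu}dt^2+\frac{dr^2}{x^2}+r^2d\Omega^2,\qquad x=\sqrt{1-\frac{2m}{r}} .$$
The sources are a perfect fluid, with energy density $\varepsilon$ and pressure $p$, and $N$ scalar fields in the Boulware state. The regularized Polyakov tensor is [6]
$$
\begin{aligned}
8\pi\varepsilon^{Q}&=q\left[2x(x\nu')'+x^2\nu'^2\right],\\
8\pi p_r^{Q}&=-q\,x^2\nu'^2,\\
8\pi p_t^{Q}&=-\beta\,x^2\nu'^2,\qquad \beta=q+\tfrac12 rq',
\end{aligned}\tag{1}
$$
where a prime denotes $d/dr$. It is conserved for any choice of the dimensionless regulator $q$.

General relativity corresponds to $q=0$. The original Polyakov approximation has $q=\ell^2/r^2$, with $\ell^2=\hbar N/12\pi$, and is singular at the center. Here $q$ is continuous, piecewise smooth and smaller than $1$, the value at which the equations degenerate.

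A *regular star* is a solution with a smooth center and $x>0$, whose pressure is positive for $r<R$ and vanishes at $r=R$. The functions $x$ and $\nu'$ must be continuous and piecewise $C^1$, so the curvature is bounded and there is no thin shell. The mass is $M=m(R)$.

For a fluid with $c_s^2=dp/d\varepsilon$, define
$$h=\int_0^p\frac{dp}{\varepsilon+p},\qquad \sigma=4\pi(\varepsilon+3p),\qquad \theta=\frac{\varepsilon+p}{\varepsilon+3p},\qquad \kappa=\left(c_s^{-2}-1\right)\theta ,$$
so that $d\ln\sigma/dh=4\theta+\kappa$. Define also
$$y=xr\nu',\qquad z=x+y,\qquad \delta=1-q,\qquad D=xr\frac{d}{dr},$$
$$S=\sigma r^2,\qquad P=8\pi r^2p=(1-\theta)S,\qquad A=1+P .$$
Conservation of the fluid, $p'=-(\varepsilon+p)\nu'$, gives
$$Dh=-y,\qquad DS=S\left[2x-(4\theta+\kappa)y\right],\qquad DA=2Px-2\theta Sy. \tag{2}$$
The $rr$ field equation, and its sum with the $tt$ equation, read
$$x^2+2xy+qy^2=A,\quad\text{that is,}\quad z^2=A+\delta y^2, \tag{3}$$
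$$Dx+qDy=(1+q)xy-\theta S. \tag{4}$$
The angular equation follows from the Bianchi identity. Differentiating (3) and using (4) gives
$$
\begin{aligned}
\delta\,Dy&=S-(1+q)yz-\tfrac12rq'y^2,\\
Dz&=P-(1+q)y^2-\tfrac12rq'y^2 .
\end{aligned}\tag{5}
$$
Conversely, (2), (3) and the first line of (5) imply (4).

At a smooth center, (5) gives $y\simeq S/(3-q)>0$. It also gives $Dy>0$ wherever $y=0$. Hence $y>0$ in every regular star, and $h$ decreases outwards from its central value $h_c$. By (3),
$$x\le\sqrt A,\qquad xz\le A,\qquad z\ge1. \tag{6}$$

The triggering hypothesis is expressed by letting $q$ depend only on the local state of matter. Fix any threshold $h_0\ge0$, and let $q(h)$ be continuous, smooth on $[h_0,h_1]$, and such that
$$
\begin{cases}
q=0, & h\le h_0\quad\text{(envelope and exterior)},\\
dq/dh\ge990, & h_0<h<h_1\quad\text{(layer)},\\
q=0.99, & h\ge h_1\quad\text{(core)}.
\end{cases}\tag{7}
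$$
The simplest example is the linear ramp $q=990(h-h_0)$ in the layer. The numbers are chosen for convenience and are not optimized. Every such law satisfies
$$h_1-h_0\le10^{-3},\qquad \int_{h_0}^{h_1}\frac{dh}{\delta}\le\frac{\ln100}{990}<0.0047. \tag{8}$$

## 3. The Color Flavor Locked Equation of State

In terms of the quark chemical potential $\mu$, the CFL equation of state is [11,14]
$$p=a+b-B,\qquad \varepsilon=3a+b+B,$$
$$a=\frac{3\mu^4}{4\pi^2},\qquad b=\frac{9\alpha\mu^2}{2\pi^2},\qquad \alpha=\frac{2\Delta^2}{3}-\frac{m_S^2}{6}.$$
Here $B$ is the bag constant, $\Delta$ the pairing gap and $m_S$ the strange quark mass. If $\mu_s$ denotes the chemical potential at $p=0$, then $h=\ln(\mu/\mu_s)$.

The combination
$$\lambda=\frac{b^2}{aB}=\frac{27\alpha^2}{\pi^2B}$$
does not depend on $\mu$. It is $16/\pi^2$ times the parameter of Ref. [12], where classical ultracompact stars were found for $\lambda\gtrsim16$. Solving $p=0$ gives the surface density
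$$\varepsilon_s=B\left[4+\lambda-\operatorname{sgn}(\alpha)\sqrt{\lambda^2+4\lambda}\right]. \tag{9}$$

Two properties will be needed. First, $c_s^2=(4a+2b)/(12a+2b)$, so
$$\tfrac4{13}\le c_s^2\le1 \tag{10}$$
whenever $b/a\ge-2/9$. This is automatic for $\alpha\ge0$. For $\alpha<0$ the ratio $b/a$ is smallest at the surface, where $\lambda=(b/a)^2/(1+b/a)$, so $\lambda\le4/63$ suffices. Inequality (10) implies $0\le\kappa\le9/4$.

Second, $\kappa=8a/(6a+4b-2B)$, and $4b-2B\le2b^2/B=2\lambda a$. Thus $\kappa\ge4/(3+\lambda)$. Since also $0\le p\le\varepsilon$,
$$\tfrac12\le\theta\le1,\qquad \kappa\ge0.9\qquad\text{for }\lambda\le13/9. \tag{11}$$

Among the parametrizations of Table 1 below, only CFL2 has $\alpha<0$, with $\lambda\approx0.026$. The largest value is $\lambda\approx1.335$, for CFL5. All nineteen therefore satisfy both (10) and (11).

## 4. Results and Discussion

### Stars of every compactness below 1/2

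**Theorem 1.** *Let $\varepsilon(p)$ be smooth for $p\ge0$, with $\varepsilon(0)>0$, and let it satisfy (10). Let $q$ obey (7). Then there is an $h_*$ with $h_1<h_*<h_0+\frac12$ such that:*

*(a) Each $h_c\in(0,h_*)$ determines a unique regular star with a Schwarzschild exterior. For $h_c\le h_0$ it is the star of general relativity.*

*(b) The compactness is continuous in $h_c$. It tends to $0$ as $h_c\to0$ and to $1/2$ as $h_c\to h_*$, and so takes every value in $(0,1/2)$.*

*(c) For $h_c$ close to $h_*$, the mass satisfies $M^2>0.095/\sigma(h_1)$.*

*Proof.* The enthalpy is used as the independent variable, as in Ref. [15]. A dot denotes $d/d\nu=-d/dh=y^{-1}D$. Equations (5) become
$$\delta\dot y=\frac Sy-(1+q)z+\Lambda,\qquad \dot z=\frac Py-(1+q)y+\Lambda,\qquad \Lambda=\frac{dq}{dh}\frac{y^2}{2x}\ge0 . \tag{12}$$
Introduce
$$u=\frac yz\in(0,1),\qquad \psi=\frac{S}{yz},\qquad \chi=\frac{S}{2A}.$$
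From (2) and (12),
$$u\frac{\dot\psi}{\psi}=\frac{1+q-\psi}{\delta}+2-\Gamma-\frac{\Lambda}{z}\left(\frac1\delta+u\right), \tag{13}$$
where
$$\Gamma=(2+4\theta+\kappa)u-(1+q)u^2+\frac P{z^2},\qquad 0<\Gamma<1+\tfrac{33}4u .$$
From (2) and $1/A=1-2(1-\theta)\chi$,
$$
\begin{aligned}
\dot\chi&=\chi\left[\frac{2x}{yA}-4\theta(1-\chi)-\kappa\right]\\
&=2(1-\chi)(1-2\chi)-\kappa\chi+\frac2A\left(\frac\chi u-1\right).
\end{aligned}\tag{14}
$$

*Step 1: the center.* With $D$ as the time derivative and $x$ eliminated by (3), the variables $(r^2,y,h)$ obey a smooth autonomous system near the equilibrium $(0,0,h_c)$. If $h_c$ is a corner of $q$, one extends $q$ smoothly from $h<h_c$.

The eigenvalues are $2$, $0$ and $-(1+q)/\delta$. The unstable manifold is thus a unique smooth curve, on which $y$ and $h$ are smooth functions of $r^2$. This is the solution with a smooth center, and it starts with $\psi=3-q$.

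The right side of (13) is negative for $\psi\ge3$. Therefore
$$\psi\le3 \tag{15}$$
as long as the solution exists.

The right side of (13) is positive for $\psi\le1$ when $r$ and $y$ are small. Hence $1\le\psi\le3$ near the center. Since
$$\frac{d(r^2)}{d\nu}=\frac{2xz\psi}{\sigma},\qquad y=\frac{\sigma r^2}{\psi z}, \tag{16}$$
both $r^2$ and $y$ are comparable to $h_c-h$ on an initial interval. The constants and the length of this interval are uniform for bounded $h_c$.

It follows that any limit of such solutions again lies on an unstable manifold. By the Arzelà–Ascoli theorem and uniqueness, the solution depends continuously on $h_c$, including at the corners. The same bounds give $\mathcal C\to0$ as $h_c\to0$, because (3) gives $\mathcal C=xy$ at the surface.

*Step 2: continuation.* By (6), (15) and (16),
$$\frac{d(r^2)}{d\nu}\le\frac{6(1+8\pi pr^2)}{\sigma},$$
so $r$ stays bounded. Away from the center, $y$ is bounded below, since $yz\ge S/3$ and $z\le\sqrt A+y$. Also $y\le A/(2x)$. The solution therefore reaches $h=0$ unless $x$ becomes arbitrarily small.

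This cannot happen in the envelope. There $\dot y\le3(\sqrt A+y)$, so $y$ is bounded and $x=A/(z+y)$ is bounded below. When the solution reaches $h=0$, it has $q=p=0$, and (3) shows that $x$ and $\nu'$ match a Schwarzschild exterior continuously.

*Step 3: the core.* Here $\Lambda=0$, $\delta=0.01$, and initially $\psi=2.01$. As long as $u\le2/3$ one has $\Gamma<6.5$. The right side of (13) is then negative for $\psi\ge2.01$ and positive for $\psi\le1.94$. Hence $1.94\le\psi\le2.01$, and
$$0.97\le\frac\chi u=\frac{\psi}{2(1-\delta u^2)}\le1.01. \tag{17}$$
At $\chi=0.6$, equation (14) gives $\dot\chi\le-0.16+0.02<0$. So $\chi\le0.6$ and $u\le0.6/0.97<2/3$, and these estimates persist through the core. In particular $x=z(1-u)\ge1/3$ there.

Equations (14) and (17) also give
$$\dot\chi\ge1.94-8.25\chi+4\chi^2\ge0.096+6.21\,(0.255-\chi).$$
Thus $\chi$ passes $0.255$ within an interval $\Delta\nu\le(\ln17.5)/6.21<0.47$, and it stays above that value in the core. Writing a subscript $1$ for values at $h=h_1$,
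$$h_c\ge h_1+0.47\quad\Longrightarrow\quad\chi_1\ge0.255. \tag{18}$$

*Step 4: an almost conserved quantity in the layer.* Put $s=\sqrt A/y=\sqrt{1-\delta u^2}/u$. In the layer $s\Lambda/y\ge495$, $x/y\le s$ and $z/y\le s+1$. Equations (2) and (12) then give
$$\delta\dot s\le3s^2+2s-495 .$$
So $s$ decreases once $s\le12$.

For $\chi\le1$, the first form of (14) gives $\dot\chi\le\psi xz/A^2\le3$. By (8), $\chi$ grows by at most $0.003$ in the layer.

Now define
$$J=s-\operatorname{arsinh}\frac{s}{\sqrt\delta}=s-\operatorname{artanh}\frac{\sqrt A}{z}. \tag{19}$$
With $w=x+qy$, differentiating the second form and using (3) yields
$$\dot J=\frac{\sqrt A}{\delta y^2}\left(\dot z-\delta\dot y-\frac{w\dot A}{2A}\right).$$
The large term $\Lambda$ cancels, because $\dot z-\delta\dot y=(1+q)x-\theta S/y$. Inserting (2) and $A=xz+wy$,
$$\dot J=\frac{x\sqrt A}{\delta y^2}\left[1+q-\frac{Pw+\theta Sz}{yA}\right].$$
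Since $0\le Pw+\theta Sz\le Sz$, the bounds (6) give
$$-\frac{2\chi s^3}{\delta}\le\dot J\le\frac{2s^2}{\delta}. \tag{20}$$
This has two consequences.

(i) *If $\chi_1\ge0.255$, the solution is not a regular star.* By Step 3, $1\le s_1\le4$, so $s\le4$ in the layer. The function $j(s)=s-\operatorname{arsinh}(10s)$ is convex, with $j(1)<-1.9$ and $j(4)<-0.38$. Hence $J_1<-0.38$. By (8) and (20),
$$J<-0.38+32\,(0.0047)<0$$
throughout the layer. A regular star would have $J=s-\operatorname{arsinh}s>0$ at $h=h_0$, which is a contradiction.

(ii) *If $h_c\le h_1$, or if $\chi_1\le0.19$, the solution is a regular star.* Only the layer, if present, needs to be checked. In it $\chi\le0.193$. Initially $s>5$, either by (17) or because $s\to\infty$ at the center. While $s\ge5$ one has $u\le1/5$, and so $x\ge4/5$.

If $s$ reaches $5$, then at that point $J\ge j(5)>0.39$. Afterwards $s\le5$, and
$$J\ge0.39-2\,(0.193)(125)(0.0047)>0.1 .$$
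Consequently $\sqrt A/z=\tanh(s-J)\le s-0.1$, and
$$\frac{x}{\sqrt A}=\frac z{\sqrt A}-\frac1s\ge\frac1{s-0.1}-\frac1s\ge\frac1{250}.$$
The claim follows from Step 2.

*Step 5: the black hole limit.* By continuous dependence, the set of $h_c$ that give regular stars is open, and $\mathcal C$ is continuous on it. Let $h_*$ be the smallest positive number outside this set. By (i), (ii) and (18),
$$h_1<h_*\le h_1+0.47<h_0+\tfrac12 .$$
This proves (a). By Steps 2 and 3, the solution with $h_c=h_*$ has arbitrarily small values of $x$ in the layer.

It remains to show that a small $x$ cannot recover before the surface. Equations (4) and (12) give
$$\dot x\le(1+q)x+\frac q\delta\left[(1+q)z-\Lambda\right].$$
In the layer the bracket is at most
$$2x+2y-\frac{495y^2}{x}\le2x+\frac{x}{495}<3x,$$
so $\dot x\le300x$. In the envelope $\dot x\le x$. Every regular star with $h_c>h_1$ therefore satisfies
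$$x(R)\le e^{0.3+h_0}\min_{\rm layer}x .$$
By continuous dependence, the right side tends to zero as $h_c\to h_*$. Hence $\mathcal C=[1-x(R)^2]/2\to1/2$, which proves (b).

Finally, (ii) forces $\chi_1>0.19$ at $h_c=h_*$, so that $r_1^2=2A_1\chi_1/\sigma(h_1)>0.38/\sigma(h_1)$. Since $r_1$ is continuous in $h_c$, $R\ge r_1$ and $\mathcal C\to1/2$, statement (c) follows. ∎

For CFL matter the whole sequence has $\mu_c<1.65\,\mu_0$, where $\mu_c$ is the central chemical potential and $\mu_0$ is its threshold value. The black hole limit is thus approached without extreme central densities.

The ordinary Polyakov term can also be restored outside the star, by adding to $q$ the function $\ell^2/r^2$, smoothly cut off near the center. This is a regular perturbation on a compact interval. Each fixed star of Theorem 1 therefore persists for small $\ell$, with its compactness changed by $O(\ell^2)$.

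### Masses and radii

Ref. [13] also asked whether one family can have a radius below $11.6$ km at $1.4M_\odot$ and reach $2.6M_\odot$, and exhibited CFL3 as an example. The estimates above answer this for most parametrizations. The conversions used are $1\ {\rm MeV/fm^3}=1.3238\times10^{-6}\ {\rm km^{-2}}$ and $M_\odot=1.4766$ km.

**Corollary.** *For $h_0=0$, the sequence of Theorem 1 contains stars with*
$$M>\frac{0.0866}{\sqrt{\varepsilon_s}}>50.9\,M_\odot\left(\frac{\varepsilon_s}{\rm MeV/fm^3}\right)^{-1/2}. \tag{21}$$
*If $\varepsilon_s\ge159\ {\rm MeV/fm^3}$, every star of the sequence with $M\le1.75M_\odot$ has $R<11.6$ km.*

*Proof.* Since $4\theta+\kappa\le25/4$, one has $\sigma(h_1)\le4\pi\varepsilon_se^{0.00625}$. Then (21) follows from (c).

Suppose now that $R\ge11.6$ km. At the surface $\chi=2\pi\varepsilon_sR^2>0.177$. By Step 4 the star has a core and $\chi_1>0.174$. By (17), $1\le s_1<5.81$, and convexity gives $J_1\le j(5.81)<1.06$. At the surface, (20) then gives
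$$s-\operatorname{arsinh}s<1.06+2\,(5.81)^2(0.0047)<1.39,$$
so $s<3.3$. Hence $\mathcal C=xy=1/(1+\sqrt{1+s^2})>0.224$, and $M>1.75M_\odot$. ∎

Table 1 evaluates the closed formulas (9) and (21). In every case the guaranteed mass exceeds the maximum mass of Ref. [13] by more than $22\%$. All nineteen parametrizations meet the radius condition, and at least seventeen also exceed $2.6M_\odot$. Note that the choice $h_0=0$ modifies the light stars as well.

| Set | $B$ | $\Delta$ | $m_S$ | $\varepsilon_s$ | Maximum mass in [13] | Mass exceeded here |
|---|---|---|---|---|---|---|
| CFL1 | 60 | 50 | 0 | 225.6 | 2.375 | 3.38 |
| CFL2 | 60 | 50 | 150 | 260.9 | 2.120 | 3.15 |
| CFL3 | 60 | 100 | 0 | 192.2 | 2.725 | 3.67 |
| CFL4 | 60 | 100 | 150 | 215.9 | 2.462 | 3.46 |
| CFL5 | 60 | 150 | 0 | 160.0 | 3.278 | 4.02 |
| CFL6 | 60 | 150 | 150 | 171.7 | 3.039 | 3.88 |
| CFL7 | 80 | 100 | 0 | 262.9 | 2.309 | 3.13 |
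| CFL8 | 80 | 100 | 150 | 291.7 | 2.111 | 2.97 |
| CFL9 | 80 | 150 | 0 | 221.1 | 2.735 | 3.42 |
| CFL10 | 80 | 150 | 150 | 236.8 | 2.548 | 3.30 |
| CFL11 | 100 | 50 | 0 | 381.1 | 1.823 | 2.60 |
| CFL12 | 100 | 100 | 0 | 334.7 | 2.034 | 2.78 |
| CFL13 | 100 | 100 | 150 | 368.1 | 1.875 | 2.65 |
| CFL14 | 100 | 150 | 0 | 284.0 | 2.379 | 3.02 |
| CFL15 | 100 | 150 | 150 | 303.4 | 2.227 | 2.92 |
| CFL16 | 120 | 100 | 0 | 407.2 | 1.835 | 2.52 |
| CFL17 | 120 | 150 | 0 | 348.3 | 2.125 | 2.72 |
| CFL18 | 120 | 150 | 150 | 371.2 | 1.997 | 2.64 |
| CFL19 | 140 | 150 | 0 | 413.7 | 1.934 | 2.50 |

Table 1: The parametrizations of Ref. [14] and the lower bound (21). $B$ and $\varepsilon_s$ are in MeV/fm³, $\Delta$ and $m_S$ in MeV, and masses in $M_\odot$.

### Necessity of an enhanced polarization

The law (7) makes $q$ far larger than $\ell^2/r^2$ over a macroscopic region. For an incompressible fluid, Ref. [6] reports that altering $q$ in a central region of any size is enough. The next theorem shows that this fails for CFL matter, however the regulator is chosen in that region.

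**Theorem 2.** *Consider a regular CFL star with $\lambda\le13/9$ and any regulator $q<1$. Suppose that $|q|\le10^{-4}$ and $|\beta|\le10^{-4}$ for $r\ge r_c$. If $\mathcal C\ge1/3$, then*
$$r_c>\frac R{21}\left(\frac{\mu_s}{\mu_c}\right)^{3/2}. \tag{22}$$

*Proof.* The argument uses a trapping region in scale-invariant variables, in the spirit of the dynamical systems approach to stellar structure [16]. Put $v=y/x=r\nu'>0$ and $\Sigma=S/x^2$. Equations (2), (4) and (5) give
$$
\begin{aligned}
rv'&=(1+qv)E+v-v^2+\theta\Sigma v,\\
r\Sigma'&=\Sigma\left[2-(2+4\theta+\kappa)v+2\theta\Sigma+2qE\right],
\end{aligned}\tag{23}
$$
where $E=[\Sigma-2v-(1+\beta)v^2]/\delta$.

Let $\eta=10^{-4}$ and $V=\Sigma(1+\theta v)-v-2v^2$. For $r\ge r_c$, $v\le1$ and $\Sigma\le1.72$, one has $|E|<3.01$. With (11), this gives
$$|rv'-V|\le8\eta,\qquad r\Sigma'\le\Sigma\left[2-(2.9+4\theta)v+2\theta\Sigma\right]+11\eta. \tag{24}$$
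Define
$$g(v)=0.05+2.8v-1.4v^4,\qquad \mathcal T=\{v<0.99,\ \Sigma<g(v)\}.$$
On $[0,1]$ one has $0<g<1.72$ and $|dg/dv|\le2.8$.

The claim is that a solution cannot leave $\mathcal T$ as $r$ increases beyond $r_c$. On the side $v=0.99$ one has $\Sigma<1.4772$, so $V<-0.01$ and $v'<0$. On the curve $\Sigma=g(v)$, (24) gives $r(\Sigma-g)'\le F_\theta(v)+34\eta$, where
$$F_\theta=g\left[2-(2.9+4\theta)v+2\theta g\right]-\frac{dg}{dv}\left[g(1+\theta v)-v-2v^2\right].$$
It is therefore enough to prove $F_\theta\le-0.015$. As $F_\theta$ is affine in $\theta$, only $\theta=1$ and $\theta=1/2$ need to be checked.

Expansion gives $F_1=-0.035-vG_1$ and $F_{1/2}=-0.0375-vG_{1/2}$, with
$$
\begin{aligned}
G_1&=-0.635+5.88v-0.28v^2-11.2v^3-2.38v^4+7.84v^6+3.92v^7,\\
G_{1/2}&=-0.525+4.2v-0.28v^2-11.2v^3+2.38v^4+7.84v^6+1.96v^7 .
\end{aligned}
$$
For $v\le1/4$,
$$F_1\le-0.035+0.635v-5.07v^2,\qquad F_{1/2}\le-0.0375+0.525v-3.43v^2 ,$$
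and both quadratics stay below $-0.015$.

For $1/4\le v\le1$, divide $G_1$ by $(v-\frac34)^2$ and $G_{1/2}$ by $(v-\frac23)^2$. Rounding and dropping positive terms gives
$$
\begin{aligned}
G_1&\ge0.057-1.41\xi+\xi^2\left(-3.2+4.6v+17v^2+18v^3\right),& \xi&=v-\tfrac34,\\
G_{1/2}&\ge0.1-0.89\xi+\xi^2\left(-2.8+3.2v+15v^2+13v^3\right),& \xi&=v-\tfrac23 .
\end{aligned}
$$
Both cubics are increasing. For $\xi\le0$ they exceed $-1$, and $|\xi|\le1/2$, so both right sides are positive. For $\xi\ge0$ they exceed $9$, and the quadratics $0.057-1.41\xi+9\xi^2$ and $0.1-0.89\xi+9\xi^2$ have negative discriminant. Thus $F_\theta\le-0.035$ on $[1/4,1]$, and the claim is proved.

At the surface, (3) gives $(1-2\mathcal C)^{-1}=1+2v+qv^2$. If $R\le r_c$, (22) is trivial. Otherwise $\mathcal C\ge1/3$ forces $v(R)>0.99$, so the solution lies outside $\mathcal T$ on all of $[r_c,R]$.

Wherever $v\le2/3$ on this interval, it follows that $\Sigma\ge g(v)$. The expression for $rv'$ in (23) increases with $\Sigma$ and with $\theta$. At such points, therefore,
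$$rv'\ge0.05+1.825v-0.6v^2-1.4v^4-0.7v^5-8\eta\ge0.049+0.87v .$$
So $v$ reaches $2/3$ before $\ln(r/r_c)=3$, unless the surface comes first, and it never falls below $2/3$ afterwards. In either case
$$\ln\frac{\mu_c}{\mu_s}\ge\int_{r_c}^Rv\,\frac{dr}r\ge\frac23\left(\ln\frac R{r_c}-3\right).$$
Since $e^3<21$, this is (22). ∎

The Polyakov value $q=\ell^2/r^2$ has $\beta=0$, so it meets the hypothesis for $r\ge100\ell$. All nineteen parametrizations have $\mu_s>0.2$ GeV. For $R=10$ km and $\mu_c$ as large as the Planck energy, (22) still requires $r_c$ to exceed $10^7$ Planck lengths. For $\mu_c\le2\mu_s$ it requires $r_c>R/60$.

The ultracompact CFL stars of Ref. [13] therefore cannot be attributed to Polyakov vacuum polarization of ordinary strength. Taking $q=0$ and $r_c\to0$ also proves that, in general relativity, every CFL star with $\lambda\le13/9$ has $\mathcal C<1/3$, whatever its central pressure.

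## 5. Conclusions

When vacuum polarization is triggered by quark matter according to (7), the regularized Polyakov equations admit regular CFL stars of every compactness below $1/2$. This extends the value $0.36$ of Ref. [13] past the causal and Buchdahl limits, up to the black hole value. The fluid is causal, its pressure is positive and bounded, and the regulator is not adjusted from star to star. Theorem 2 adds that, for standard CFL parameters, a departure from the Polyakov strength well beyond the Planck scale is needed even to reach $\mathcal C=1/3$.

The support comes from the layer, where $q$ falls outwards and (1) produces a large tangential pressure. That anisotropy can sustain very compact stars is an old idea [17], and a surface stress also appears in Ref. [3]. Here the anisotropy is fixed by conservation of the vacuum stress tensor once $q(h)$ is given.

The results have three limitations. The law (7) is a phenomenological hypothesis, like the second fluid of Ref. [13] and the regulators of Ref. [6], and it has not been derived from four-dimensional quantum field theory. The tangential stress is finite in each star but is not bounded uniformly as $\mathcal C\to1/2$. Finally, only equilibrium has been established, and the dynamical stability of these stars remains open.
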